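\documentclass[reqno]{amsart}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\NN}{\mathbb Z_{\geq 0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\res}{res}

\title[Local Uniformization by Elimination of Variables]{Local Uniformization of Codimension One Foliations by Elimination of Variables}
\author{Claude}
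\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cano and Fern\'andez-Duque: in any dimension, a rational codimension one foliation can be made simple at the center of a rational valuation of rank one. We restrict the foliation to the planes of two coordinates and monomialize one derivative of its slope. This either eliminates a variable or produces a formal invariant hypersurface containing the valuation. The same step proves their truncated local uniformization of formal $1$-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the local uniformization of codimension one foliations along rational valuations of rank one, due to Cano and Fern\'andez-Duque \cite{CF}. It also recovers their truncated statement for formal differential forms.

Throughout, $k$ is a field of characteristic zero and $K/k$ is a finitely generated extension of transcendence degree $m$. We fix a valuation ring $R\supset k$ of $K$, with valuation $\nu$ and value group $\Gamma$. We assume that $R$ is {\em $k$-rational of rank one}: its residue field is $k$, and $0\ne\Gamma\subset\RR$. A {\em rational foliation} is a line $\cF=K\omega\subset\Omega_{K/k}$ with $\omega\wedge d\omega=0$.

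\begin{theorem}\label{th:main}
For every rational foliation $\cF$ there is a nonsingular projective model $M$ of $K$ such that $\cF$ is simple at the center $P$ of $R$ in $M$.
\end{theorem}

We use the usual definition of simple points by formal normal forms \cite[Proposition 46 and Definition 13]{Can}. A list of elements $\lambda_i\in k$ is {\em non-resonant} if $\sum n_i\lambda_i\ne0$ whenever the $n_i$ are nonnegative integers, not all zero. The foliation is {\em simple} at $P$ if there are formal coordinates $t_1,\dots,t_m$ at $P$ and $1\le\tau\le m$ such that it is generated by one of the forms
\begin{gather}
\sum_{i=1}^\tau\lambda_i\frac{dt_i}{t_i},\tag{A}\label{eq:A}\\
\sum_{i=1}^s p_i\frac{dt_i}{t_i}+\psi(t_1^{p_1}\cdots t_s^{p_s})\sum_{i=2}^\tau\kappa_i\frac{dt_i}{t_i}.\tag{B}\label{eq:B}
\end{gather}
In \eqref{eq:A} the list $\lambda_1,\dots,\lambda_\tau$ is non-resonant. In \eqref{eq:B} we have $1\le s\le\tau$, the $p_i$ are positive integers without common factor, $\psi$ is a nonzero series with $\psi(0)=0$, and the possibly empty list $\kappa_{s+1},\dots,\kappa_\tau$ is non-resonant. Our proof also gives an algebraic normal crossings divisor at $P$ formed by all the hypersurfaces $t_1=0,\dots,t_\tau=0$ (a corner) or by all but the last one (a trace point).

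Local uniformization of varieties in characteristic zero goes back to Zariski \cite{Zar1}, and their global resolution to Hironaka \cite{Hir}. For codimension one foliations, global reduction of singularities was proved by Seidenberg \cite{Sei} in dimension two and by Cano \cite{Can} in dimension three, after Cano and Cerveau \cite{CC} had treated the non-dicritical case. In higher dimension it remains open as far as we know; see \cite{CS}. There are results for foliations with first integrals of Darboux type \cite{Bel} and for pull-backs of simple foliations \cite{BS}. For the parallel problem on vector fields, see \cite{Pan,CRS,MP} and \cite[Appendix C]{EC}. In any dimension, Fern\'andez-Duque \cite{FD2} and Cano and Fern\'andez-Duque \cite{CF} obtain pre-simple points along $R$. The elimination of resonances in \cite{FD1} then gives Theorem \ref{th:main}. We know of no other earlier proof.

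That proof rests on a truncated statement, which we now recall. Put $r=\dim_\QQ\Gamma\otimes\QQ$. A regular system of parameters $(\bx,\by)=(x_1,\dots,x_r,y_1,\dots,y_n)$ at the center of $R$ is {\em adapted} if the $\nu(x_i)$ form a basis of $\Gamma\otimes\QQ$. The $y_j$ are called the {\em dependent variables}. We write formal $1$-forms as
\begin{equation}\label{eq:form}
\omega=\sum_{i=1}^r a_i\frac{dx_i}{x_i}+\sum_{j=1}^n b_j\,dy_j,\qquad a_i,b_j\in k[[\bx,\by]].
\end{equation}
With $\cA$ denoting these coordinates, the {\em explicit value} of $f=\sum_q\bx^qf_q(\by)$ is
\[
\nu_\cA(f)=\min\{\nu(\bx^q);\ f_q\ne0\}.
\]
The explicit value of a differential form is the least explicit value of its coefficients in the basis built from the $dx_i/x_i$ and $dy_j$. A $1$-form $\omega$ is {\em $\gamma$-final} if $\nu_\cA(\omega)>\gamma$, or if $\omega=\bx^q\omega^*+\rho$, where $\nu_\cA(\rho)>\nu(\bx^q)$ and $\omega^*$ is a form \eqref{eq:form} in which some $a_i$ is a unit.

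\begin{theorem}\label{th:truncated}
Let $M$ be a nonsingular variety with function field $K$, with an adapted system $\cA$ at the center of $R$. Let $\gamma\in\RR$, and let $\omega$ be a form \eqref{eq:form} with $\nu_\cA(\omega\wedge d\omega)\ge2\gamma$. There is a composition $M'\to M$ of blow-ups with nonsingular centers such that $\omega$ is $\gamma$-final in an adapted system at the center of $R$ in $M'$.
\end{theorem}

In \cite{CF} the form is expanded in powers of the last dependent variable, and induction is applied to its coefficients. These are only approximately integrable. One is led to a preparation of the Newton polygon, to truncated de Rham--Saito and Poincar\'e lemmas, and to a study of the cases where the critical height of the polygon does not drop.

Our induction needs none of this. We restrict $\omega$ to the planes of the last two dependent variables $y,z$, where it is proportional to $dz-g\,dy$ for a single function $g$. Monomializing $\partial g/\partial z$ leads to one of two situations.
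\begin{itemize}
\item The restriction becomes nonsingular. A nonsingular vector field is then tangent to $\cF$, so $\cF$ depends on one variable fewer.
\item The valuation lies on a formal invariant hypersurface. To first order along it, $\cF$ is given by a closed form, which we integrate.
\end{itemize}
With one dependent variable left, a direct computation finishes the induction. The coordinate changes are formal, and one approximation argument at the end shows that the resulting local ring comes from a projective model. We reach simple points directly, without \cite{FD1}. Unlike those of \cite{CF}, our transformations do not respect the order of the dependent variables.

Sections \ref{sec:charts}--\ref{sec:functions} set up the transformations and treat functions. Section \ref{sec:equations} contains the main step. Sections \ref{sec:truncated} and \ref{sec:foliations}, which are independent of each other, prove Theorems \ref{th:truncated} and \ref{th:main}. We assume no reduction theorem for foliations. Beyond basic commutative algebra, we use resolution and principalization for varieties, Perron's lemma, and the analytic irreducibility of normal varieties.

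Adapted parameters, explicit values, Puiseux packages and nested transformations are taken, with small changes, from \cite{CRS,FD2,CF} and descend from \cite{Zar1}. Extracting roots of units and approximating formal transformations by algebraic ones are familiar from local monomialization \cite{Cut}. The induction on derivatives in Section \ref{sec:functions} is an old device \cite{Kap,Coh}. Lowering the number of variables with a nonsingular tangent field is standard in foliation theory \cite{CC}. The hypersurface in the second situation is the formal slow manifold of singular perturbation theory. Lemma \ref{lem:normal} is a classical Poincar\'e--Dulac computation \cite{CM,CC,Can}, included so that it is available over $k$.

\section{Formal Charts at the Center of a Valuation}\label{sec:charts}

\begin{definition}
A {\em chart} $\cA$ is a ring $A=k[[x_1,\dots,x_r,y_1,\dots,y_n]]$, with its coordinates and a map $\nu:A\to\Gamma_{\ge0}\cup\{\infty\}$, such that:
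\begin{itemize}
\item[(C1)] $\nu(fg)=\nu(f)+\nu(g)$, $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$, $\nu(0)=\infty$, $\nu(k^*)=0$, and $\nu$ is positive on the maximal ideal $\fm$.
\item[(C2)] If $\nu(f)=\nu(g)<\infty$, then $\nu(f-cg)>\nu(f)$ for some $c\in k^*$.
\item[(C3)] The values $\nu(x_i)$ form a basis of $\Gamma\otimes\QQ$.
\end{itemize}
A nonzero series may have infinite value.
\end{definition}

\begin{remark}\label{rk:completion}
A map $\nu$ satisfying (C1) and (C2) on a noetherian local $k$-algebra extends uniquely to such a map on its completion. Indeed, there is $\delta>0$ with $\nu\ge N\delta$ on the $N$-th power of the maximal ideal. So the values of a Cauchy sequence are eventually constant or tend to $\infty$, and we take their limit. In particular, an adapted system at $P\in M$ makes $\widehat\cO_{M,P}$ a chart.
\end{remark}

We put $\pi=x_1\cdots x_r$ and $B=A[1/\pi]$. Both $\nu$ and $\nu_\cA$ extend to $B$. A {\em monomial} is an element $c\bx^q$ with $c\in k^*$ and $q\in\ZZ^r$. Monomials of equal value are proportional. The group $B^*$ of units of $B$ consists of the products of a monomial and a unit of $A$. We have $\nu_\cA(f)\ge\delta$ if and only if $f$ is a finite $A$-linear combination of monomials of value at least $\delta$.

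Let $\Omega$ be the module of forms \eqref{eq:form}, and put $\Omega_B=\Omega[1/\pi]$. We identify $\lambda\in k^r$ with the {\em constant form} $\sum\lambda_i\,dx_i/x_i$, so that $d\bx^q=\bx^qq$. The {\em residue} of $\omega\in\Omega$ is $\res\omega=(a_1(0),\dots,a_r(0))$. Note that $\res df=0$ for $f\in A$.

\begin{definition}
A form $\omega\in\Omega_B$ is a {\em corner} if $\omega=\mu\omega^*$, with $\mu$ a monomial, $\omega^*\in\Omega$ and $\res\omega^*\ne0$.
\end{definition}

The first chart comes from a well known consequence of Hironaka's theorem.

\begin{lemma}\label{lem:hironaka}
Let $M$ be a nonsingular variety with function field $K$ on which $R$ has a center, and let $f_1,\dots,f_N\in R\setminus\{0\}$. After finitely many blow-ups with nonsingular centers, there is an adapted system at the center of $R$ in which each $f_i$ is a unit times $\bx^{q_i}$, with $q_i\in\NN^r$.
\end{lemma}

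\begin{proof}
Enlarge the list so that its values span $\Gamma\otimes\QQ$. By \cite{Hir}, such blow-ups turn any nonzero ideal sheaf into that of a divisor with simple normal crossings support. So we may assume that the $f_i$ are regular at the center and have divisors supported on a simple normal crossings divisor $D$. Let $t_1,\dots,t_s$ define the components of $D$ through the center. Their values span $\Gamma\otimes\QQ$, and we are done if $s=r$.

Otherwise $\nu(\bt^a)=\nu(\bt^b)$ for some $a\ne b$ in $\NN^s$. The monomial ideal $(\bt^a,\bt^b)$ becomes principal after blowing up intersections of components of $D$ and of its total transforms \cite{Gow}. Then $\bt^{a-b}$ is a unit. Each of these blow-ups either lowers $s$ or changes $\bt$ by a unimodular monomial substitution. Such substitutions cannot make $\bt^{a-b}$ a unit. So $s$ has dropped, and we conclude by induction.
\end{proof}

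\section{Transformations of Charts}\label{sec:transformations}

\subsection{Puiseux Packages}
Perron's lemma \cite{Zar1} says that if $\Lambda\subset\RR$ is a finitely generated group and $\Sigma\subset\Lambda_{>0}$ is finite, then $\Lambda$ has a basis of positive elements in which the elements of $\Sigma$ have nonnegative coordinates. These coordinates can be made positive. To see this, first add to $\Sigma$ the numbers $N\sigma\pm\delta$, where $\sigma\in\Sigma$, $\delta$ runs over some basis of $\Lambda$, and $N$ is large.

\begin{lemma}\label{lem:package}
Let $\cA$ be a chart, $J\subset\{1,\dots,n\}$, and $S$ a finite set of monomials of positive value. There are a chart $\cA'$ and a local inclusion $A\subset A'$ preserving $\nu$ such that:
\begin{itemize}
\item[a)] Each $x_i$ is a monomial in $\bx'$, and $y_j=y'_j$ for $j\notin J$.
\item[b)] For $j\in J$ there is a monomial $\mu_j$ in $\bx'$ with
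\[
y_j=\mu_j(1+y'_j)\ \text{ if }\nu(y_j)<\infty,\qquad y_j=\mu_jy'_j\ \text{ if }\nu(y_j)=\infty.
\]
In the second case $\mu_j$ may be any prescribed monomial in $\fm$.
\item[c)] The $x_i$, the $\mu_j$ and the elements of $S$ belong to $\pi'A'$.
\item[d)] $A'$ has a regular system of parameters made of quotients $f/g$, with $f,g\in A$ and $g\in B'^*$. Its first $r$ members are the $x'_i$ times units.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $\nu(y_j)<\infty$ for all $j\in J$. Let $G$ be the free abelian multiplicative group generated by the $x_i$ and these $y_j$. Apply Perron's lemma to $\nu(G)$ and to the values of these generators and of the elements of $S$. Lift the resulting basis to $t_1,\dots,t_r\in G$, and let $(u_j)_{j\in J}$ be a basis of the kernel of $\nu|_G$. By (C2) there are $c_j\in k^*$ with $\nu(u_j-c_j)>0$.

Put $Q=k[\bt,(u_j^{\pm1})_{j\in J},(y_j)_{j\notin J}]$, a ring containing $k[\bx,\by]$. By flatness, $A\otimes_{k[\bx,\by]}Q$ is the subring $A[\bt,u_j^{\pm1}]$ of the fraction field of $A$. It agrees with $Q$ modulo every power of $(\bx,\by)$. Hence its completion at the maximal ideal generated by
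\begin{equation}\label{eq:parameters}
t_1,\dots,t_r,\qquad u_j-c_j\quad(j\in J),\qquad y_j\quad(j\notin J)
\end{equation}
is the power series ring $A'$ in these elements, and $A\subset A'$. We have only divided by elements of finite value, so $\nu$ extends to $A[\bt,u_j^{\pm1}]$. It is nonnegative there and positive on \eqref{eq:parameters}. It extends to $A'$ by Remark \ref{rk:completion}.

Each $x_i$ is $\bt^{C_i}$ times a product of powers of the $u_j$, and the matrix with rows $C_i$ is invertible over $\QQ$. The units $u_j/c_j$ have rational powers in $A'$, given by the binomial series. Multiplying the $t_i$ by suitable products of these powers, we obtain $x'_i$ such that $x_i\in k^*\bx'^{C_i}$. For $j\in J$ we can then write $y_j=\mu_j(1+y'_j)$ with $y'_j\in\fm'$. The three families
\[
\Big(\frac{dx'_i}{x'_i},\frac{dy'_j}{1+y'_j}\Big),\qquad
\Big(\frac{dx_i}{x_i},\frac{dy_j}{y_j}\Big),\qquad
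\Big(\frac{dt_i}{t_i},\frac{du_j}{u_j}\Big),\qquad j\in J,
\]
span the same $\QQ$-vector space. So the Jacobian of $(\bx',\by')$ with respect to \eqref{eq:parameters} is a unit, and $(\bx',\by')$ are coordinates. Property c) comes from the choice of the basis of $\nu(G)$, and \eqref{eq:parameters} gives d).

If $j\in J$ and $\nu(y_j)=\infty$, first replace $y_j$ by $y_j+\mu$, where $\mu\in\fm$ is the prescribed monomial. We get $y_j+\mu=\mu_j(1+y'_j)$, and $\nu(y_j)=\infty$ forces $\mu_j=\mu$.
\end{proof}

We call this construction a {\em package} in the variables $y_j$, $j\in J$. It is {\em full} if $J=\{1,\dots,n\}$. A {\em transformation} is a finite composition of packages and of formal coordinate changes that keep $\bx$. It is {\em nested} if all its coordinate changes are translations $y_j\mapsto y_j-\phi(\bx,y_1,\dots,y_{j-1})$, with $\phi(0)=0$. A nested transformation has equations
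\begin{equation}\label{eq:nested}
y_j=\phi_j(\bx',y'_1,\dots,y'_{j-1})+\mu_jy'_j,\qquad \mu_j\in A'\text{ a monomial}.
\end{equation}
We usually drop the primes after a transformation.

Deleting a dependent variable gives a chart. Its transformations extend to $\cA$ by the same equations, with the deleted variable unchanged. We write $z=y_n$, and call {\em base} the chart obtained by deleting $z$.

\subsection{Stability}

\begin{lemma}\label{lem:stability}
Let $A\to A'$ be a local $k$-homomorphism of charts that preserves $\nu$ and sends each $x_i$ into $B'^*$, for instance a transformation. It maps $\Omega$ into $\Omega'$ and corners to corners, and it does not decrease explicit values.
\end{lemma}

\begin{proof}
Write $x_i=\bx'^{C_i}U_i$ with $U_i$ a unit. The matrix $C$ is invertible over $\QQ$ by (C3). The forms $dU_i/U_i$ and $dy_j$ belong to $\Omega'$ and have zero residue. So $\Omega$ maps into $\Omega'$, and residues are multiplied by $C$. Finally, a monomial goes to a unit times a monomial of the same value.
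\end{proof}

In a transformation the $U_i$ are constants. Thus constant forms remain constant, and the residue, seen as a constant form, does not change.

\begin{remark}\label{rk:compare}
A package with $J=\emptyset$ puts finitely many given monomials of positive value into $\fm$, without changing $\by$. We call this {\em comparing monomials}. If $\omega$ is a corner and $\nu_\cA(\rho)>\nu_\cA(\omega)$, then comparing monomials makes $\omega+\rho$ a corner.
\end{remark}

\subsection{Algebraization}

\begin{proposition}\label{prop:algebraic}
Let $\cA$ be the chart of an adapted system at the center $P$ of $R$ in $M$. Let $\cA\to\cA'$ be a transformation ending with a full package. There is a nonsingular projective model $M_1$ of $K$, with center $P_1$, such that $\cO_{M_1,P_1}=K\cap A'$ and $\widehat\cO_{M_1,P_1}=A'$. Moreover, each $x'_i$ is a unit times an element of $\cO_{M_1,P_1}$.
\end{proposition}

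\begin{proof}
All the rings involved lie in the fraction field of $A'$. Let $L$ be the closure of $K\cap B'$ in $B'$ for the topology defined by the subgroups $\pi'^NA'$. It is a closed subring. If $g\in L\cap B'^*$, then $1/g\in L$. Indeed, if $g_N\in K\cap B'$ tend to $g$, then $g_N/g$ tends to $1$, so $g_N\in B'^*$ for large $N$ and $1/g_N$ tends to $1/g$.

Let $A=A_0\subset\dots\subset A_s=A'$ be the rings of the successive packages. We claim that each $A_i$ has a regular system of parameters in $L$. This is clear for $A_0$. Suppose it holds for some $i<s$. The last package is full, so these parameters belong to $\pi'A'$. Every element of $A_i$ is then a limit in $B'$ of polynomials in them, and hence $A_i\subset L$. Lemma \ref{lem:package} d) gives the claim for $i+1$.

Approximate modulo $\pi'^2A'$ the parameters of $A'$ obtained in this way. We get a regular system of parameters $w_1,\dots,w_m\in K$ of $A'$, with $w_i/x'_i$ a unit for $i\le r$. The $w_i$ are algebraically independent, so $K$ is finite over $k(w_1,\dots,w_m)$. Let $M_1$ be the normalization in $K$ of the corresponding $\mathbb P^m_k$, and let $T$ be the integral closure of $k[w_1,\dots,w_m]$ in $K$. Since $A'$ is normal, $T\subset A'$. The map $\nu$ of $\cA'$ agrees with the given valuation on $K\cap A'$, so $T\cap\fm'$ defines the center $P_1$.

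The map $\widehat\cO_{M_1,P_1}\to A'$ is surjective. Its source is a domain of dimension $m$, because the completed local rings of a normal variety are domains \cite{Zar2}. So it is an isomorphism. In particular $P_1$ is nonsingular, and $K\cap A'=\cO_{M_1,P_1}$ by faithful flatness. Finally, we resolve the singularities of $M_1$ without modifying its nonsingular locus \cite{Hir}.
\end{proof}

\section{Uniformization of Formal Functions}\label{sec:functions}

Given $\gamma\in\RR$, we say that $f\in B$ is {\em $\gamma$-reduced} if $f\in B^*$, or if $f\in\mu A$ for a monomial $\mu$ with $\nu(\mu)>\gamma$. This property is preserved by transformations and by multiplication by monomials in $A$. So the next result, a formal version of Zariski's theorem, applies to finitely many functions at once.

\begin{proposition}\label{prop:functions}
Every $f\in B$ becomes $\gamma$-reduced after a nested transformation. In particular, if $\nu(f)<\infty$, we can obtain $f\in B^*$.
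\end{proposition}

\begin{lemma}\label{lem:integration}
Let $n\ge1$, and let $f\in B$ satisfy $\partial_zf\in\mu A$ for a monomial $\mu$. After a nested transformation of the base, either $f\in B^*$ or $f\in\mu\fm$.
\end{lemma}

\begin{proof}[Proof of both statements]
We use induction on $n$. If $n=0$ and $f\ne0$, then $f$ is its monomial of least value plus a finite $A$-linear combination of monomials of greater value. Comparing monomials gives $f\in B^*$. Now let $n\ge1$, and assume the proposition for the base.

For the lemma, write $f=f_0+\mu zf_1$, with $f_0=f|_{z=0}$ and $f_1\in A$. Make $f_0$ $\nu(\mu)$-reduced and compare monomials. If $\nu(f_0)>\nu(\mu)$, we get $f\in\mu\fm$. Otherwise $f_0\in B^*$ and $\mu/f_0\in A$, so $f\in B^*$.

For the proposition, suppose first that $\partial_zf$ is $\gamma$-reduced. Thus $\partial_zf=\mu V$ with $V\in A$, where $V$ is a unit or $\nu(\mu)>\gamma$. After applying the lemma, the only case left is $f=\mu w$, with $w\in\fm$ and $\partial_zw$ a unit. By the implicit function theorem, $w$ is a unit times $z-\phi$, with $\phi$ in the maximal ideal of the base. We translate $z$ by $\phi$ and perform a package in $z$. If the translated variable has infinite value, we prescribe a monomial of large value. This makes $f$ $\gamma$-reduced.

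In general, begin with a package in $z$. It multiplies $\partial_z^df$ by $\mu_n^d$, where $\nu(\mu_n)>0$. Since $\pi^N\partial^d_zf\in A$ for some $N$ independent of $d$, we may now assume that $\partial_z^df$ is $\gamma$-reduced for some $d$. Put $f^{(i)}=\partial_z^if$ in these coordinates. After any nested transformation, $\partial_{z'}f^{(i-1)}$ is $f^{(i)}$ times a monomial in $A'$, by \eqref{eq:nested}. So the previous case applies successively to $f^{(d-1)},\dots,f^{(0)}=f$.
\end{proof}

\section{Differential Equations in the Last Variables}\label{sec:equations}

Integrability is not used in this section. Let $\omega\in\Omega_B$ have a coefficient $b_j$ of finite value. Reorder the dependent variables so that it is the coefficient $h$ of $dz$. A nested transformation multiplies this coefficient by a monomial. By Proposition \ref{prop:functions} we can therefore obtain $h\in B^*$. We then say that $\omega$ is {\em solved for $dz$}.

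\subsection{At Least Two Dependent Variables}
Let $n\ge2$ and put $y=y_{n-1}$. A form solved for $dz$ can be written
\[
\omega=h\,(dz-g\,dy+\eta),
\]
where $\eta$ has no terms in $dy$ or $dz$. We call $g\in B$ the {\em slope}. After a nested transformation \eqref{eq:nested}, the new slope satisfies
\begin{equation}\label{eq:slope}
g'=\frac{\mu_{n-1}\,g-\partial_{y'}\phi_n}{\mu_n},\qquad \partial_{z'}g'=\mu_{n-1}\,\partial_zg.
\end{equation}
The second formula is the key point: up to a monomial, $\partial_zg$ transforms as a function.

\begin{proposition}\label{prop:plane}
Let $n\ge2$ and let $\omega$ be solved for $dz$. After a transformation, $\omega$ is solved for $dz$ and one of the following holds:
\begin{itemize}
\item[i)] $g=0$.
\item[ii)] $\nu(z)=\infty$ and $g=Uz/\epsilon$, with $U$ a unit of $A$ and $\epsilon\in\fm$ a monomial.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:functions} and \eqref{eq:slope}, we may assume that $\partial_zg$ is $0$-reduced. So $\partial_zg=\mu V$ with $V\in A$, where $V$ is a unit or $\nu(\mu)>0$. Apply Lemma \ref{lem:integration} to $g$. A nested transformation of the base only multiplies the slope by a monomial in $A$, which we absorb into $\mu$. Thus $g\in B^*$, or $g=\mu w$ with $w\in\fm$ and $\partial_zw=V$. After comparing monomials, one of three cases occurs.

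{\em Case 1: $g\in A$.} Solving recursively in powers of $y$, we find $F\in A$ with
\[
\partial_yF+g\,\partial_zF=0,\qquad F|_{y=0}=z.
\]
Then $\partial_zF$ is a unit, and $dF\equiv\partial_zF\,(dz-g\,dy)$ modulo the differentials of the other variables. Taking $F$ as the last coordinate gives i).

{\em Case 2: $g\in B^*$ and $1/g\in A$.} Exchange $y$ and $z$. The form is still solved for $dz$ and has slope $1/g$, so we are in Case 1.

{\em Case 3: $g=w/\epsilon$, where $\epsilon\in\fm$ is a monomial, $w\in\fm$ and $\partial_zw$ is a unit.} Write $w=W(z-\phi_0)$, with $W$ a unit and $\phi_0$ in the maximal ideal of the base. Consider the map
\[
\phi\longmapsto\phi_0+\epsilon\,(W|_{z=\phi})^{-1}\,\partial_y\phi
\]
of this ideal into itself. Since $\partial_y\epsilon=0$, series congruent modulo $\epsilon^N$ have images congruent modulo $\epsilon^{N+1}$. So the map has a fixed point $\phi$, which satisfies $w|_{z=\phi}=\epsilon\,\partial_y\phi$. Hence $w-\epsilon\,\partial_y\phi=U(z-\phi)$ with $U$ a unit. After translating $z$ by $\phi$, the slope is $Uz/\epsilon$.

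If $\nu(z)=\infty$, we have ii). Otherwise a package $z=\mu(1+z')$ gives the slope $U(1+z')/\epsilon$, and we are in Case 2.
\end{proof}

\subsection{One Dependent Variable}

\begin{proposition}\label{prop:line}
Let $n=1$ and $\omega=h(dz-\alpha)$, where $h\in B^*$ and $\alpha$ has no term in $dz$. After a nested transformation, either $\omega$ is a corner, or $\nu(z)=\infty$ and $\alpha\in z\Omega_B$.
\end{proposition}

\begin{proof}
A nested transformation $z=\phi+\mu z'$ gives
\begin{equation}\label{eq:alpha}
\alpha'=\frac{\alpha-d\phi}{\mu}-z'\frac{d\mu}{\mu},\qquad
\partial_{z'}\alpha'=\partial_z\alpha-\frac{d\mu}{\mu}.
\end{equation}
Make the coefficients of $\partial_z\alpha$ $0$-reduced and compare monomials. Then this form belongs to $\Omega$, or it is a corner whose monomial factor has its inverse in $\fm$. Both properties survive the subtraction of the constant form $d\mu/\mu$. So we may assume that
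\begin{equation}\label{eq:star}
\epsilon\,\partial_z\alpha\in\Omega,\qquad \lambda=\res(\epsilon\,\partial_z\alpha),
\end{equation}
where either $\epsilon=1$, or $\epsilon\in\fm$ is a monomial and $\lambda\ne0$. Then
\[
\epsilon\,\omega/h=\epsilon\,dz-\sigma-z\beta,\qquad \sigma=\sum_q\bx^q\sigma_q,\quad \sigma_q\in k^r,\qquad\beta\in\Omega,\quad\res\beta=\lambda.
\]
If $\nu_\cA(\sigma)\le0$, comparing monomials makes $\omega$ a corner. Otherwise it gives $\sigma\in\fm\Omega$, which we now assume.

For $q\in\QQ^r$, put $v_q=\lambda-\epsilon(0)q$. Translating $z$ by $c\bx^q$, with $0\ne q\in\NN^r$, preserves \eqref{eq:star}. It adds to $\sigma$ the term $c\bx^qv_q$, together with terms of higher total degree. Working degree by degree, we find one formal translation after which
\begin{equation}\label{eq:sigma}
\text{no nonzero $\sigma_q$ is a multiple of $v_q$.}
\end{equation}

Suppose that $\nu(z)=\infty$. If $\sigma=0$, then $\alpha\in z\Omega_B$. If $\sigma\ne0$, perform a package $z=\mu z'$ with $\nu(\mu)>\nu_\cA(\sigma)$. We obtain a corner by Remark \ref{rk:compare}.

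Suppose that $\nu(z)<\infty$, and perform a package $z=\mu(1+z')$. In the old basis $dx_i/x_i$, the constant form $d\mu/\mu$ is a nonzero vector $p\in\QQ^r$. We have
\[
-\epsilon\,\omega/h=\sigma+\mu\beta',\qquad \beta'=(1+z')(\beta-\epsilon p)-\epsilon\,dz',\qquad\res\beta'=v_p.
\]
If $v_p\ne0$, then $\mu v_p$ cannot cancel the term of least value of $\sigma$, by \eqref{eq:sigma}. So Remark \ref{rk:compare} again gives a corner.

If $v_p=0$, then $\epsilon=1$ and $\lambda=p$. By \eqref{eq:alpha}, the new chart satisfies \eqref{eq:star} with $\epsilon=1$ and $\lambda=0$. We repeat the argument from \eqref{eq:star}. This time $v_p=-p\ne0$, so the proof ends.
\end{proof}

\section{Uniformization of Truncated Integrable Forms}\label{sec:truncated}

\begin{proposition}\label{prop:truncated}
Let $\cA$ be a chart, and let $\omega\in\Omega$ satisfy $\nu_\cA(\omega\wedge d\omega)\ge2\gamma$. After a transformation, either $\omega$ is a corner or $\nu_\cA(\omega)>\gamma$.
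\end{proposition}

\begin{proof}
The hypothesis is preserved by transformations. We use induction on $n$. Suppose that all the $b_j$ have infinite value, which includes the case $n=0$. Make all the functions $a_i,b_j$ $\gamma$-reduced. If every $a_i$ has value greater than $\gamma$, then $\nu_\cA(\omega)>\gamma$. Otherwise the terms $a_i\,dx_i/x_i$ of least value add up to a corner, and Remark \ref{rk:compare} applies.

If some $b_j$ has finite value, we apply Section \ref{sec:equations}. Either we get a corner, or some dependent variable has infinite value, or the differential of some dependent variable is absent from $\omega$. In the last two cases, we reorder so that this variable is $z$. Let $\omega_0$ denote the restriction of $\omega$ to $z=0$. We claim that we may assume $\omega=U\omega_0+\rho$, where $U$ is a unit of $A$ and one of the following holds:
\begin{itemize}
\item[a)] $\nu(z)=\infty$ and $\rho\in z\Omega+A\,dz$.
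\item[b)] $\rho=z\tilde\rho$, with $\nu_\cA(\tilde\rho)\ge\gamma$.
\end{itemize}

If $\nu(z)=\infty$, take $U=1$. If $dz$ is absent, write $\omega=\sum f_ie_i$, where the $e_i$ are the forms $dx_1/x_1,\dots,dx_r/x_r,dy_1,\dots,dy_{n-1}$. The terms of $\omega\wedge d\omega$ containing $dz$ give
\begin{equation}\label{eq:wronskian}
\nu_\cA(f_i\,\partial_zf_j-f_j\,\partial_zf_i)\ge2\gamma\qquad\text{for all }i,j.
\end{equation}
Make the $f_i$ $\gamma$-reduced by a nested transformation. By \eqref{eq:nested}, the same functions still satisfy \eqref{eq:wronskian}, and the $e_i$ belong to the module $\Omega$ of the new base. If every $f_i$ has value greater than $\gamma$, we are done. Otherwise one of them, say $f$, lies in $B^*$ and has $\nu(f)\le\gamma$. By \eqref{eq:wronskian},
\[
\nu_\cA\big(\partial_z(\omega/f)\big)\ge2\gamma-2\nu(f).
\]
Integrate from $z=0$ and multiply by $f$. Since $2\gamma-\nu(f)\ge\gamma$, we get b) with $U=f/(f|_{z=0})$. This proves the claim.

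By restriction, $\omega_0$ satisfies the hypothesis on the base, so we apply induction to it. This preserves a) and b). A package in $z$ then gives $\nu_\cA(\rho)>\gamma$, and we conclude by Remark \ref{rk:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:truncated}]
Apply Proposition \ref{prop:truncated} and then a full package. By Proposition \ref{prop:algebraic}, the resulting ring is $A'=\widehat\cO_{M_1,P_1}$, and each $x'_i$ is a unit times some $w_i\in R$. The ring $\cO_{M_1,P_1}$ is a localization of a finitely generated $k$-subalgebra of $R$. Apply Lemma \ref{lem:hironaka} on $M$ to generators of this algebra and to the $w_i$. We obtain $M'\to M$, with center $P'$, such that
\[
\cO_{M,P}\subset\cO_{M_1,P_1}\subset\cO_{M',P'}.
\]
The pull-back to $\widehat\cO_{M',P'}$ thus factors through $A'$, and Lemma \ref{lem:stability} applies to $A'\to\widehat\cO_{M',P'}$. So at $P'$ the form $\omega$ is a corner or has explicit value greater than $\gamma$. In both cases it is $\gamma$-final.
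\end{proof}

\section{Uniformization of Rational Foliations}\label{sec:foliations}

\subsection{Elimination of Variables}

\begin{proposition}\label{prop:elimination}
Let $\omega\in\Omega_B$ satisfy $\omega\wedge d\omega=0$ and have a coefficient $b_j$ of finite value. After a transformation, either $\omega$ is a corner, or
\begin{equation}\label{eq:trace}
\omega=h\,(dz+z\theta),\qquad h\in B^*,\quad\nu(z)=\infty,
\end{equation}
where $\theta\in\Omega_B$ has no term in $dz$.
\end{proposition}

\begin{proof}
We use induction on $n$, and we may assume that $\omega$ is solved for $dz$. The case $n=1$ is Proposition \ref{prop:line}. For $n\ge2$, apply Proposition \ref{prop:plane}. Write $\omega=h(dz-\sum g_ie_i)$, where the $e_i$ are the forms $dx_1/x_1,\dots,dx_r/x_r,dy_1,\dots,dy_{n-1}$, and let $D_i$ be the dual derivations. Integrability says that the fields $D_i+g_i\partial_z$ commute, that is,
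\begin{equation}\label{eq:frobenius}
D_ig_j+g_i\,\partial_zg_j=D_jg_i+g_j\,\partial_zg_i.
\end{equation}
Take $i$ with $e_i=dy$, so that $g_i$ is the slope $g$.

If $g=0$, then $\partial_yg_j=0$ for all $j$. So $\omega/h$ is a form on the chart obtained by deleting $y$, and induction applies to it.

If $g=Uz/\epsilon$ and $\nu(z)=\infty$, we set $z=0$ in \eqref{eq:frobenius}. Denoting this restriction by a bar, we get $\bar g_j=\epsilon\,\bar U^{-1}\partial_y\bar g_j$. Choose $N$ with $\pi^N\bar g_j\in A$. Iterating the identity shows that every power of $\epsilon$ divides $\pi^N\bar g_j$ in $A$. Hence $\bar g_j=0$ for all $j$, which is \eqref{eq:trace}.
\end{proof}

\subsection{Normal Forms}
Given coordinates $t_1,\dots,t_m$, we identify $v\in k^m$ with $\sum v_i\,dt_i/t_i$. A $1$-form is then a series $\sum_q\bt^qv_q$ with $v_q\in k^m$, and $d(\bt^qv)=\bt^q\,q\wedge v$.

\begin{lemma}\label{lem:normal}
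Let $\omega=\sum_{i\le\tau}a_i\,dt_i/t_i+\sum_{i>\tau}b_i\,dt_i$ be integrable, with $\tau\ge1$ and coefficients in $k[[\bt]]$. Put $\lambda_i=a_i(0)$, and assume one of the following:
\begin{itemize}
\item[a)] The list $\lambda_1,\dots,\lambda_\tau$ is non-resonant.
\item[b)] $\tau\ge2$, the numbers $\lambda_1,\dots,\lambda_{\tau-1}$ are positive integers, $\lambda_\tau=0$, and $t_\tau$ does not divide $a_\tau$.
\end{itemize}
After multiplying $\omega$ and $t_1$ by units, $\omega$ has the form \eqref{eq:A} or \eqref{eq:B}.
\end{lemma}

\begin{proof}
These operations preserve the shape of $\omega$ and the condition that $t_\tau$ does not divide $a_\tau$. Write $\omega=\sum\bt^qv_q$ with $q\in\NN^m$, so that $v_0=\lambda=(\lambda_1,\dots,\lambda_\tau,0,\dots,0)$.

Take $q\notin k\lambda$ of least total degree with $v_q\ne0$, if there is one. The coefficient of $\bt^q$ in $\omega\wedge d\omega$ is $\lambda\wedge q\wedge v_q$. Hence $v_q=c\lambda+c'q$ with $c,c'\in k$. Substitute $t_1\exp(-c'\bt^q/\lambda_1)$ for $t_1$ and multiply $\omega$ by $1-c\bt^q$. This removes the term $\bt^qv_q$ and changes no other term of the same or lower degree. In the limit, only exponents in $k\lambda$ remain.

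If $k\lambda\cap\NN^m=\{0\}$, we have \eqref{eq:A}. Otherwise this set consists of the multiples of a primitive vector $p$. Its nonzero entries are $p_1,\dots,p_s$, where $s=\tau$ in case a) and $s=\tau-1$ in case b). Put $u=\bt^p$. Dividing by a unit of $k[[u]]$, we obtain
\[
\omega=p+v(u),\qquad v(u)\in u\,k[[u]]^m,
\]
where the first entry of $v$ is zero. Its $i$-th entry is also zero for $i>\tau$, because it is divisible by $t_i$. Integrability reads $v\wedge p\wedge\partial_uv=0$. Since $p_1\ne0$, this gives $v\wedge\partial_uv=0$. So the ratios of the nonzero entries of $v$ are constant, and $v=\psi(u)\kappa$ with $\kappa\in k^m$. In case a) we have \eqref{eq:A} if $v=0$ and \eqref{eq:B} otherwise. In case b) we have $\psi\kappa_\tau\ne0$, which gives \eqref{eq:B}.
\end{proof}

\subsection{End of the Proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \cite{Hir} and Lemma \ref{lem:hironaka}, there is a nonsingular projective model with an adapted system at the center of $R$. Choose a generator $\omega$ of $\cF$ with coefficients in the local ring. Its nonzero coefficients have finite value. If all the $b_j$ vanish, Proposition \ref{prop:functions} and Remark \ref{rk:compare} make $\omega$ a corner. Otherwise Proposition \ref{prop:elimination} applies. So we may assume that $\omega$ is a corner or has the form \eqref{eq:trace}.

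By Proposition \ref{prop:algebraic}, it is enough to reach the hypotheses of Lemma \ref{lem:normal} by a transformation that ends with a full package. Note that a list is non-resonant if some $\QQ$-linear map $\ell:k\to\QQ$ is positive on all its members.

{\em Corner case.} Dividing by a monomial, we have $\omega\in\Omega$ and $\lambda=\res\omega\ne0$. Choose $\ell$ such that $q=(\ell(\lambda_1),\dots,\ell(\lambda_r))$ is nonzero. After scaling $\ell$ by a rational number, we have $q\in\ZZ^r$ and $\nu(\bx^q)>0$. Perform a full package with $S=\{\bx^q\}$. The vectors $\lambda$ and $q$ are multiplied by the same integer matrix, so $\ell(\lambda'_i)=q'_i>0$ for all $i$. Lemma \ref{lem:normal} a) applies with $(t_1,\dots,t_\tau)=\bx'$.

{\em Trace case.} Now $\cF$ is generated by $dz/z+\theta$. Write $\theta=\bar\theta+z\tilde\theta$, with $\bar\theta$ independent of $z$. The terms of degree one in $z$ in \eqref{eq:frobenius} say that $\bar\theta$ is closed. Expand $\bar\theta=\sum\bt^qv_q$ in the coordinates $\bt$ of the base. Then $q\wedge v_q=0$, so $v_q=c_qq$ for $q\ne0$. Hence
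\[
\bar\theta=\lambda+df,\qquad\lambda\in k^r,\qquad f=\sum_{q\ne0}c_q\bt^q\in B.
\]
Make $f$ $0$-reduced by a transformation of the base, and compare monomials. Then either $f\in A$, or $f=U/\epsilon$ with $U$ a unit and $\epsilon\in\fm$ a monomial.

Take $\ell$ with $\ell(1)=1$. Choose $N\ge1$ such that $\pi^N\tilde\theta\in\Omega$ and $N+\ell(\lambda_i)>0$ for all $i$. Since $\nu(z)=\infty$, there is a full package with $z=\pi^Nz'$. Each $x_i$ is a monomial in $\bx'$ with positive exponents, so the generator becomes
\[
\frac{dz'}{z'}+\lambda'+df+z'\theta',\qquad\theta'\in\Omega',\qquad\ell(\lambda'_i)>0\ \text{ for all }i.
\]
Here $df$ and $\theta'$ have no term in $dz'$. Put $(t_1,\dots,t_\tau)=(\bx',z')$.

If $f\in A'$, the values $a_i(0)$ form the list $(\lambda',1)$, and Lemma \ref{lem:normal} a) applies. Otherwise $f=U\bx'^{-q}$ with $U$ a unit and all $q_i>0$, so $df=\bx'^{-q}(dU-Uq)$. Multiply the generator by $-\bx'^q/U$. The values $a_i(0)$ now form the list $(q,0)$, and $a_\tau=-\bx'^q/U$ is not divisible by $z'$. So Lemma \ref{lem:normal} b) applies.

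In both cases $\cF$ is simple at the center of $R$ in the model given by Proposition \ref{prop:algebraic}. By the same proposition, the divisor $t_1\cdots t_r=0$ is algebraic.
\end{proof}

\end{document}
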